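# A SHORT PROOF THAT PARTIAL CROSSED PRODUCTS ARE CROSSED PRODUCTS BY INVERSE SEMIGROUP ACTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sieben showed that a faithful representation of a partial crossed product determines an inverse semigroup action with the same crossed product. An elementary proof is given, for his semigroup and with his definitions. The faithful representation factors through a natural surjection between the two crossed products, and this forces the surjection to be injective. No representation has to be disintegrated.

## 1. Introduction

Crossed products by partial actions were introduced by Exel [2] for the integers and by McClanahan [6] for arbitrary discrete groups. Let $\alpha$ be a partial action of $G$ on $A$, and let $\pi\times u$ be a faithful representation of $A\times_\alpha G$. Sieben [9, Theorem 6.2] proved that the pairs $(\alpha_g,u_g)$ generate an inverse semigroup $S$, with an action $\beta$ on $A$, such that $A\times_\alpha G\cong A\times_\beta S$. His proof has four preparatory steps. It computes the domains of all products of the $\alpha_g$, analyzes products of the $u_g$ through $A^{**}$, converts covariant representations of $\beta$ into those of $\alpha$, and disintegrates every nondegenerate representation of $A\times_\beta S$ into a covariant one. The generalization in [7] takes the same route.

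There are analogous theorems for Exel's universal semigroup $S(G)$ of [3]; see [10], [4] and [1]. The argument closest to ours is that of Exel and Vieira [4], from which we take the comparison map $\Psi$ and the check that it is multiplicative. They invert this map using the degree homomorphism $S(G)\to G$, and then prove a disintegration theorem to identify their crossed product with Sieben's. The degree homomorphism need not descend to $S$.

We need neither an inverse map nor any of the four steps above. Surjectivity of $\Psi$ follows from the relation that makes it multiplicative, and injectivity follows from
$$(\pi\times v)\circ\Psi=\pi\times u,$$
where $v$ is the second coordinate map of $S$. What must be known about $S$ comes from one formula for $v$, proved in Section 3 from a lemma on projections in Section 2. This formula is an operator version of Exel's standard form [3], and is closely related to [9, Corollary 3.9] and [8, Section 1].

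Section 4 recalls the crossed products, and Section 5 proves the theorem. Only definitions are assumed from [9]. As a by-product we find that the action of $S$ is independent of the faithful representation, a point left undecided at the end of [9].

## 2. Partial actions and covariant representations

Throughout, $A$ is a $C^*$-algebra and $G$ is a discrete group with identity $e$. Ideals are closed and two-sided, so the product of two ideals is their intersection. The $*$-isomorphisms between ideals of $A$, composed wherever composition is defined, form the inverse semigroup $\operatorname{PAut}(A)$. We write $\iota_I$ for the identity map of an ideal $I$.

**Definition 2.1.** A *partial action* of $G$ on $A$ is a family of maps $\alpha_g:D_{g^{-1}}\to D_g$ in $\operatorname{PAut}(A)$ such that $D_e=A$ and $\alpha_{gh}$ extends $\alpha_g\alpha_h$ for all $g,h\in G$.

The automorphism $\alpha_e$ is idempotent, so it is the identity. It follows that $\alpha_{g^{-1}}=\alpha_g^{-1}$.

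Given a representation $\pi$ of $A$ on $H$ and an ideal $I$, let $P_I$ be the projection onto the closed linear span $\overline{\pi(I)H}$. Thus $P_I\pi(a)=\pi(a)=\pi(a)P_I$ for $a\in I$. (In [9] the closed span is omitted, which makes no difference by the Cohen–Hewitt theorem.)

**Definition 2.2.** A *covariant representation* $(\pi,u,H)$ of $\alpha$ consists of a nondegenerate representation $\pi$ of $A$ on $H$ and operators $u_g$ with $u_g^*u_g=P_{D_{g^{-1}}}$ and $u_gu_g^*=P_{D_g}$, such that

(i) $u_g\pi(a)u_{g^{-1}}=\pi(\alpha_g(a))$ for $a\in D_{g^{-1}}$;

(ii) $u_gu_h$ and $u_{gh}$ agree on $\pi(D_{h^{-1}}\cap D_{(gh)^{-1}})H$.

By (ii) the unitary $u_e$ is idempotent, so $u_e=1$. By (ii) again, $u_{g^{-1}}u_g$ is the identity on the range of $u_g^*$, so $u_{g^{-1}}=u_{g^{-1}}u_gu_g^*=u_g^*$. Applying (ii) to $h^{-1},g^{-1}$ and taking adjoints therefore gives
$$P_Ju_gu_h=P_Ju_{gh}\qquad\text{for every ideal }J\subset D_g\cap D_{gh}.\tag{1}$$

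**Lemma 2.3.** *Let $(\pi,u,H)$ be a covariant representation of $\alpha$. For all ideals $I,J$ and all $g\in G$,*

(a) $P_IP_J=P_{I\cap J}$;

(b) $u_gP_I=P_{\alpha_g(I\cap D_{g^{-1}})}\,u_g$.

*Proof.* (a) The range of $P_I$ is invariant under $\pi(A)$, so $P_I$ commutes with $\pi(A)$. Hence $P_I\pi(J)H=\pi(J)P_IH\subset P_{I\cap J}H$, and so $P_IP_J=P_{I\cap J}P_IP_J=P_{I\cap J}$.

(b) Since $u_g=u_gP_{D_{g^{-1}}}$, part (a) lets us assume $I\subset D_{g^{-1}}$. Put $J=\alpha_g(I)$. Multiplying (i) on the right by $u_g$ gives $u_g\pi(a)=\pi(\alpha_g(a))u_g$ for $a\in I$. By this identity and its adjoint, $u_g$ maps $P_IH$ into $P_JH$, and $u_g^*$ maps $P_JH$ into $P_IH$. Thus $u_gP_I=P_Ju_gP_I=P_Ju_g$. ∎

## 3. The action of the inverse semigroup

In an *inverse semigroup*, each element $s$ has exactly one $s^*$ with $ss^*s=s$ and $s^*ss^*=s^*$. We use the standard criterion [5, Theorem V.1.2]: if each element of a semigroup has at least one such $s^*$, and the idempotents commute, then the semigroup is inverse.

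**Definition 3.1.** An *action* of a unital inverse semigroup $S$ on $A$ is a unital homomorphism $\beta:S\to\operatorname{PAut}(A)$, written $\beta_s:E_{s^*}\to E_s$. A *covariant representation* $(\rho,z,K)$ of $\beta$ consists of a nondegenerate representation $\rho$ of $A$ on $K$ and a homomorphism $z$ from $S$ into an inverse semigroup of partial isometries on $K$, such that

(i) $z_s\rho(a)z_{s^*}=\rho(\beta_s(a))$ for $a\in E_{s^*}$;

(ii) the initial and final spaces of $z_s$ are $\overline{\rho(E_{s^*})K}$ and $\overline{\rho(E_s)K}$.

Now fix a covariant representation $(\pi,u,H)$ of $\alpha$. Put $[g]=(\alpha_g,u_g)$ and
$$S=\{[g_1]\cdots[g_n]:n\ge1,\ g_1,\dots,g_n\in G\}\subset\operatorname{PAut}(A)\times B(H).$$
This semigroup has identity $[e]$. Write its elements as $s=(\beta_s,v_s)$, let $E_s$ be the range of $\beta_s$, and set $s^*=(\beta_s^{-1},v_s^*)$. This involution reverses products and sends $[g]$ to $[g^{-1}]$, so it preserves $S$.

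**Proposition 3.2.** *If $s=[g_1]\cdots[g_n]$ and $g=g_1\cdots g_n$, then $E_s\subset D_g$ and*
$$v_s=P_{E_s}u_g,\qquad ss^*=(\iota_{E_s},P_{E_s}),\qquad s=ss^*[g].\tag{2}$$
*Moreover, $S$ is an inverse semigroup, $\beta$ is an action of $S$, and $(\pi,v,H)$ is a covariant representation of $\beta$.*

*Proof.* Repeated use of Definition 2.1 shows that $\alpha_g$ extends $\beta_s$. In other words, $E_s\subset D_g$ and $\beta_s=\iota_{E_s}\alpha_g$.

The first formula in (2) holds for $n=1$. For $n>1$ put $t=[g_2]\cdots[g_n]$ and $h=g_2\cdots g_n$. Then $E_s=\alpha_{g_1}(E_t\cap D_{g_1^{-1}})$ lies in $D_{g_1}\cap D_g$. Induction, Lemma 2.3(b) and (1) give, in turn,
$$v_s=u_{g_1}P_{E_t}u_h=P_{E_s}u_{g_1}u_h=P_{E_s}u_g.$$
Hence $v_sv_s^*=P_{E_s}P_{D_g}P_{E_s}=P_{E_s}$, and the other two formulas follow.

By (2) we have $ss^*s=s$ for all $s\in S$, and by Lemma 2.3(a) the elements of the form $ss^*$ commute. If $f$ is idempotent, then so is $f^*$, and $f=ff^*f=(ff^*)(f^*f)$ is a product of two such elements. So the idempotents commute and $S$ is an inverse semigroup. The same reasoning in the second coordinate applies to $v(S)$.

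The coordinate maps $\beta$ and $v$ are unital homomorphisms. Applying (2) to $s$ and $s^*$ shows that $v_s$ has the required initial and final spaces. Finally, for $a\in E_{s^*}$ we have $\alpha_g(a)=\beta_s(a)\in E_s$, so
$$v_s\pi(a)v_{s^*}=P_{E_s}\pi(\alpha_g(a))P_{E_s}=\pi(\beta_s(a)).\qquad∎$$

## 4. The crossed products

We recall the constructions of [6] and [9]. Let
$$L_G=\{x\in l^1(G,A):x(g)\in D_g\},\qquad L_S=\{x\in l^1(S,A):x(s)\in E_s\},$$
and let $a\delta_s$ be the function supported at $s$ with value $a$. The operations of $L_S$ are the continuous extensions of
$$a\delta_s*b\delta_t=\beta_s(\beta_{s^*}(a)b)\delta_{st},\qquad (a\delta_s)^*=\beta_{s^*}(a^*)\delta_{s^*}.$$
The coefficient of the product lies in $\beta_s(E_{s^*}\cap E_t)=E_{st}$. The same formulas, with $\alpha$ and group inverses, make $L_G$ a Banach $*$-algebra [6].

**Definition 4.1.** The *partial crossed product* $A\times_\alpha G$ is the enveloping $C^*$-algebra of $L_G$. Its representation $\pi\times u$ is given by $a\delta_g\mapsto\pi(a)u_g$.

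**Definition 4.2.** For a covariant representation $(\rho,z,K)$ of $\beta$ and $x\in L_S$, put $(\rho\times z)(x)=\sum_s\rho(x(s))z_s$. The *crossed product* $A\times_\beta S$ is the Hausdorff completion of $L_S$ in the seminorm
$$\|x\|_c=\sup_{(\rho,z,K)}\|(\rho\times z)(x)\|\le\|x\|_1.$$
The canonical map is denoted by $\Phi:L_S\to A\times_\beta S$.

For completeness we include the routine check that $\rho\times z$ respects the operations. The operator $z_{ss^*}$ is an idempotent contraction, hence an orthogonal projection. Since $E_{ss^*}=E_s$, it projects onto $\overline{\rho(E_s)K}$, and therefore
$$\rho(a)z_{ss^*}=\rho(a)\qquad\text{for }a\in E_s.\tag{3}$$
The range of $z_{s^*}$ is the initial space of $z_s$, so $z_{s^*}=z_s^*z_sz_{s^*}=z_s^*z_{ss^*}=z_s^*$. Also, (3) and Definition 3.1(i) give $z_s\rho(c)=z_s\rho(c)z_{s^*}z_s=\rho(\beta_s(c))z_s$ for $c\in E_{s^*}$. Thus, for $a\in E_s$ and $b\in E_t$,
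$$\rho(a)z_s\,\rho(b)z_t=z_s\rho(\beta_{s^*}(a)b)z_t=\rho\big(\beta_s(\beta_{s^*}(a)b)\big)z_{st},$$
$$(\rho(a)z_s)^*=z_{s^*}\rho(a^*)=\rho(\beta_{s^*}(a^*))z_{s^*}.$$
Consequently $A\times_\beta S$ is a $C^*$-algebra, and each $\rho\times z$ induces a representation of it, for which we keep the same name.

## 5. Connection between the crossed products

**Theorem 5.1** (Sieben). *Let $\alpha$ be a partial action of a discrete group $G$ on a $C^*$-algebra $A$. Let $(\pi,u,H)$ be a covariant representation for which $\pi\times u$ is faithful on $A\times_\alpha G$. Let $S$ be the inverse semigroup generated by the pairs $[g]=(\alpha_g,u_g)$, acting on $A$ by the first coordinate map $\beta$. Then there is an isomorphism*
$$\Psi:A\times_\alpha G\to A\times_\beta S\qquad\text{with}\qquad\Psi(a\delta_g)=\Phi(a\delta_{[g]}).$$

*Proof.* Let $s=[g_1]\cdots[g_n]$, $g=g_1\cdots g_n$ and $a\in E_s\subset D_g$. By (2) and (3), every covariant representation of $\beta$ satisfies $\rho(a)z_s=\rho(a)z_{ss^*}z_{[g]}=\rho(a)z_{[g]}$. This proves the relation (compare [9, Lemma 5.5])
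$$\Phi(a\delta_s)=\Phi(a\delta_{[g]}).\tag{4}$$

Define a linear contraction $\Psi:L_G\to A\times_\beta S$ by $\Psi(x)=\sum_g\Phi(x(g)\delta_{[g]})$. It preserves adjoints because $[g]^*=[g^{-1}]$. For $a\in D_g$ and $b\in D_h$, the element $c=\alpha_g(\alpha_{g^{-1}}(a)b)$ lies in $E_{[g][h]}$, so (4) gives
$$\Psi(a\delta_g)\Psi(b\delta_h)=\Phi(c\delta_{[g][h]})=\Phi(c\delta_{[gh]})=\Psi(a\delta_g*b\delta_h).$$
Hence $\Psi$ is a $*$-homomorphism, and it extends to the enveloping $C^*$-algebra $A\times_\alpha G$.

The range of this extension is closed, and by (4) it contains every $\Phi(a\delta_s)$. So $\Psi$ is surjective.

By Proposition 3.2, $\pi\times v$ is a representation of $A\times_\beta S$, and
$$(\pi\times v)(\Psi(a\delta_g))=\pi(a)v_{[g]}=\pi(a)u_g.$$
Thus $(\pi\times v)\circ\Psi=\pi\times u$. Since $\pi\times u$ is injective, so is $\Psi$. ∎

Formula (2) also tells us which words in the generators of $S$ are equal. Here we use a known fact that was not needed for the theorem: if $0\ne a\in D_g\cap D_h$ and $a\delta_g=a\delta_h$ in $A\times_\alpha G$, then $g=h$. Quigg and Raeburn [8, Section 3] obtain it from the dual coaction, and apply it in the same way as below to words of length one.

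**Corollary 5.2.** *Up to isomorphism, the semigroup $S$ and the action $\beta$ in Theorem 5.1 do not depend on the faithful representation $\pi\times u$.*

*Proof.* Let $s=[g_1]\cdots[g_n]$ and $t=[h_1]\cdots[h_m]$, and put $g=g_1\cdots g_n$ and $h=h_1\cdots h_m$. We claim that
$$s=t\iff E_s=E_t\ \text{ and }\ \big(g=h\ \text{ or }\ E_s=0\big).$$
The implication from right to left follows from (2). If $s=t$ and $0\ne a\in E_s$, then (2) gives $\pi(a)u_g=\pi(a)v_s=\pi(a)u_h$. By faithfulness $a\delta_g=a\delta_h$ in $A\times_\alpha G$, so $g=h$. This proves the claim.

The condition on the right involves only $\alpha$. So if $\pi'\times u'$ is also faithful, then $(\alpha_g,u_g)\mapsto(\alpha_g,u'_g)$ extends to a semigroup isomorphism that preserves first coordinates. ∎
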